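\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\minvol}{minvol}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}
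\newcommand{\fin}{\mathrm{fin}}

\begin{document}
\title{Subconvexity for Shintani zeta functions and\\ $3$-torsion in class groups over a varying base field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a subconvexity bound, in the discriminant of the base field $k$, for the Shintani zeta functions of binary cubic forms. This addresses a question of Lemke Oliver, Wang, and Wood. We also show that the average $3$-torsion in the relative class groups of quadratic extensions of $k$ reaches its Cohen--Martinet value once the relative discriminant is allowed to be as large as $\Disc(k)^{2-\delta}$. The exponent $2$ is the limit of what the functional equation gives, even assuming the $\ell$-torsion conjecture. We require $k$ to have no intermediate subfields and a mild supply of small primes. This covers almost all $S_n$-fields and, by the quasi-Riemann hypothesis, all cyclic fields of prime degree.
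\end{abstract}

\section{Introduction}

Let $k$ be a number field of degree $n$ and absolute discriminant $D$. Fix a signature $\Sigma$ for quadratic extensions of $k$, and let $u$ be the number of infinite places of $k$ that split under $\Sigma$. Write $\mathcal Q_k^\Sigma(X)$ for the set of quadratic extensions $F/k$ of signature $\Sigma$ with $\Disc(F/k)\le X$. Davenport and Heilbronn \cite{DH}, for $k=\Q$, and Datskovsky and Wright \cite{DW88}, in general, proved that
\begin{equation}\label{eq:DW}
|\mathcal Q_k^\Sigma(X)|\sim c_kX,\qquad \sum_{F\in\mathcal Q_k^\Sigma(X)}h_3(F/k)\sim(1+3^{-u})c_kX,\qquad c_k=\frac{\Res_{s=1}\zeta_k(s)}{2^{r_1+r_2}\zeta_k(2)},
\end{equation}
as $X\to\infty$, in agreement with the heuristics of Cohen, Lenstra, and Martinet \cite{CM}. To use \eqref{eq:DW} in towers of fields, one has to know how large $X$ must be in terms of $D$. This is a central difficulty in the work of Lemke Oliver, Wang, and Wood \cite{LWW} on $2$-extensions. They obtain an upper bound of the right order, up to $D^\epsilon$, when $X\ge D^3h_2(k)^{2/3}$.

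The natural barrier is at $X=D^2$, because the Shintani zeta functions $\xi_{k,\alpha}(s)$ behind \eqref{eq:DW} have conductor $D^4$. If class group torsion were as small as conjectured, the functional equation would give \eqref{eq:DW} for $X\ge D^{2+\epsilon}$, together with the convexity bound $\xi_{k,\alpha}(1/2)\ll D^{1+\epsilon}$. Our main results pass this barrier.

Call $k$ \emph{primitive} if its only subfields are $\Q$ and $k$. For $\eta>0$, consider the condition
\begin{equation}\label{eq:P}
\#\{\fp\subset\mathcal O_k\text{ prime}:\Nm\fp\le D^\eta\}\ge D^{\eta-\eta^2}.\tag{$P_\eta$}
\end{equation}

\begin{theorem}\label{thm:main}
For each $n\ge2$ there are $\delta,\eta>0$ with the following property. If $k$ is a primitive field of degree $n$ satisfying \eqref{eq:P}, then for every $\Sigma$ and every $X\ge1$,
\[
\sum_{F\in\mathcal Q_k^\Sigma(X)}h_3(F/k)=(1+3^{-u})c_kX+O_n\big(D^{-\delta}X+D^{1-\delta}X^{1/2}\big).
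\]
The Datskovsky--Wright asymptotics for $|\mathcal Q_k^\Sigma(X)|$ and for the number of cubic extensions of $k$ hold with the same error term. In particular, the average of $h_3(F/k)$ over $\mathcal Q_k^\Sigma(X)$ is $1+3^{-u}+O_n(D^{-\delta/3})$ whenever $D$ is large and $X\ge D^{2-\delta}$.
\end{theorem}

The introduction of \cite{LWW} asks for a subconvexity bound for $\xi_{k,\alpha}$ in the discriminant aspect. Our second result gives one.

\begin{theorem}\label{thm:sub}
For each $n\ge2$ there are $\delta,\eta,A>0$ such that, if $k$ is a primitive field of degree $n$ satisfying \eqref{eq:P}, then for every signature $\alpha$ and every real $\tau$,
\[
\xi_{k,\alpha}(1/2+i\tau)\ll_n D^{1-\delta}(1+|\tau|)^A.
\]
\end{theorem}

Condition \eqref{eq:P} is weak. By the prime ideal theorem of Lemke Oliver, Thorner, and Zaman \cite{LTZ}, it holds for all but $O_{n,\eta,\epsilon}(Z^\epsilon)$ of the degree $n$ $S_n$-fields with $D\le Z$. The zero-free half-plane $\Re s>7/8$ for Dirichlet $L$-functions \cite{QRH} implies it for all abelian fields of degree $n$ and large discriminant. With that input, both theorems hold for \emph{every} quadratic field and every cyclic field of prime degree $n$. Under GRH they hold for all primitive fields.

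It is also asked in \cite{LWW} whether the average $1+3^{-u}$ persists when fields are ordered by Artin conductor. For a quartic $D_4$-field $K$ with quadratic subfield $F$, the conductor is $\Disc(F)\Disc(K/F)$; these fields were counted in \cite{ASVW}. We obtain a partial answer, which does not rely on \cite{QRH}.

\begin{corollary}\label{cor:D4}
There is an absolute constant $\vartheta>1/3$ such that, for each $u\in\{0,1,2\}$, the average of $h_3(K/F)$ over quartic $D_4$-fields of relative unit rank $u$, with conductor at most $X$ and $\Disc(F)\le X^\vartheta$, tends to $1+3^{-u}$ as $X\to\infty$.
\end{corollary}

\subsection{Methods}

The number of cubic rings over $k$ is the integral, over a space of volume about $D^2$, of the number of points of a varying lattice in a fixed region of $\R^{4n}$. When $X$ is near $D^2$, a typical lattice has only $O(1)$ points in the region, so nothing can be said about individual lattices. However, the lattices form periodic orbits of $\SL_2(k\otimes\R)$. We deduce from a theorem of Wieser \cite{W} that they equidistribute in the space of all lattices of rank $4n$ as $D$ grows. Siegel's mean value formula then suggests the right answer.

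The obstacle is that the number of lattice points is an unbounded function. A priori, its integral could be dominated by rare lattices with very many points. We exclude this by a descent. Suppose a lattice has $T$ points in the unit ball, and let $P$ be a small power of $D$. Either the lattice or its dual has $\gg T/P$ points in a ball of volume $P^{-2}$. That lattice has about $P^2$ Hecke neighbours at primes of norm about $P$, and each inherits $\gg T/P^2$ points of the unit ball. An inherited point determines its source up to $O(1)$ choices, so almost no points are lost in total. On the other hand, the spectral gap for Hecke operators forces the neighbours to have far fewer than $T$ points each, unless such lattices are already much more numerous. Repeating this step moves the whole tail down to values of $T$ at which equidistribution applies.

This descent refines the propagation of orders in \cite{LWW}. It passes from a ring to its suborders as in that paper, while keeping track of the lattice in which each ring is counted.

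\subsection{Previous Work}

The zeta functions are due to Shintani \cite{Sh} over $\Q$, and to Wright and Datskovsky over number fields; see \cite{DW86,DW88}. Their dependence on $k$ was first studied in \cite[Section 3]{LWW}, where the bound $D^{5/2+\epsilon}h_2(k)$ is proved on the critical line. Hough and Lee \cite{HL} proved subconvexity over $\Q$ in the $\tau$-aspect. Pointwise bounds for $3$-torsion appear in \cite{EV,CK}, and \cite[Section 7]{TK} reports recent announcements. As explained above, pointwise bounds combined with the functional equation stop at $X=D^2$.

Deducing subconvexity from equidistribution is an idea of Venkatesh and of Michel and Venkatesh \cite{MV}. Effective equidistribution of periodic semisimple orbits began with Einsiedler, Margulis, and Venkatesh \cite{EMV}. We need Wieser's extension because our acting group has an infinite centralizer. The plan of combining equidistribution with a tail bound for Siegel transforms goes back to Eskin, Margulis, and Mozes \cite{EMM}, whose tail bound is obtained in a different way.

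\subsection{Further questions}

Our results do not settle either question of \cite{LWW} in full. We use \eqref{eq:P} to produce enough Hecke neighbours and suborders, and we do not know how to remove it. For imprimitive $k$, one would need equidistribution in a space of lattices over a subfield, uniformly in that subfield. Finally, the method does not reach the $D_4$-fields for which $\Disc(F)$ is near the square root of the conductor.

\subsection{List of notations}
\noindent
$N$: the integer $4n$\\
$\Disc(F/k)$: the norm of the relative discriminant $\disc(F/k)$, and similarly for rings over $\mathcal O_k$\\
$h_\ell(k)$, $h_\ell(F/k)$: the size of the $\ell$-torsion in the class group and in the relative class group\\
$\A$, $k_\infty$, $\Oh$: the adeles of $k$, the algebra $k\otimes\R$, and the profinite completion of $\mathcal O_k$\\
$g_\infty$, $g_\fin$: the archimedean and finite parts of an adelic element $g$\\
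$\partial$: a finite idele generating the different of $k$\\
$A$: a large constant depending only on $n$, which may change between occurrences\\
$\|w\|$: the maximum of the derivatives of a smooth function $w$ up to order $A$\\
$\widetilde w$: the Mellin transform of $w$

\medskip\noindent
Implied constants may depend on $n$, $\eta$ and $\epsilon$. They are ineffective, since we use the Brauer--Siegel theorem. The theorems are known for any finite set of fields, so we assume that $D$ is large.

\section{Lattices of binary cubic forms}\label{sec:lattices}

In this section we introduce the family of lattices and estimate the contribution of its cusp.

Let $V$ be the space of forms $f=ax^3+bx^2y+cxy^2+dy^3=(a,b,c,d)$, with discriminant $\Delta(f)$. The group $G=\mathrm{GL}_2$ acts by $(gf)(x,y)=\det(g)^{-1}f((x,y)g)$. Then $\Delta(gf)=\det(g)^2\Delta(f)$, and $g$ has determinant $\det(g)^2$ on $V$. The alternating form $[f,f']=ad'-bc'/3+cb'/3-da'$ satisfies $[gf,gf']=\det(g)[f,f']$.

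Fix a Euclidean norm on $V(k_\infty)\cong\R^N$ depending only on the signature of $k$, and define dual lattices using $\Tr[\cdot,\cdot]$. Let $\mathcal X$ be the space of unimodular lattices in $V(k_\infty)$. For $L\in\mathcal X$ with successive minima $\lambda_i$, we have
\[
\theta_t(L):=\#\{v\in L:\|v\|^N\le t\}\asymp\prod_{i=1}^N\max(1,t^{1/N}/\lambda_i).
\]
Since $\lambda_i(L)\lambda_{N+1-i}(L^*)\asymp1$, it follows that
\begin{equation}\label{eq:gon}
\theta_{st}(L)\ll s\,\theta_t(L)\quad(s\ge1),\qquad \theta_t(L)\asymp t\,\theta_{1/t}(L^*),\qquad \theta_t(L)\theta_t(L^*)\gg t\,\theta_1(L)^2.
\end{equation}

Let $G(\A)^1=\{g:|\det g|=1\}$, and let $\mu$ be the invariant probability measure on $Y=G(k)\backslash G(\A)^1$. Define $\sigma>0$ by requiring $\sigma^{-N}$ to be the covolume of $V(\mathcal O_k)$, so that $\sigma^{-N}\asymp D^2$. To $g\in Y$ we attach
\[
L_g=\sigma\,g_\infty^{-1}\big(V(k)\cap g_\fin V(\Oh)\big)\in\mathcal X,
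\]
and we abbreviate $\theta_t(L_g)$ to $\theta_t(g)$. For $v=\sigma g_\infty^{-1}f\in L_g$, put $v_\fin=g_\fin^{-1}f\in V(\Oh)$. We call $v$ irreducible if $f$ is irreducible over $k$, and degenerate if $\Delta(f)=0$. For nondegenerate $v$, let $\disc(v)$ be the ideal generated by $\Delta(v_\fin)$. The product formula gives
\begin{equation}\label{eq:disc}
1\le\Nm\disc(v)=\sigma^{-N}|\Delta(v)|_\infty\ll D^2\|v\|^N.
\end{equation}

The height of $x\in\mathbb P^1(k)$, viewed as a row vector, is $H_g(x)=\prod_\nu\|xg_\nu\|_\nu$. Here $\nu$ runs over the places of $k$, and the norms are invariant under the standard maximal compact subgroups and normalized for the product formula. Let $Y_h$ be the set of $g\in Y$ with $H_g(x)\ge h$ for all $x$.

Let $z$ be the idele of norm one whose finite part is $\partial^{-1}$ and whose archimedean part is a positive real number. The map $g\mapsto g^*=zg/\det g$ preserves $\mu$ and each $Y_h$. The dual of $V(\Oh)$ under $[\cdot,\cdot]$ lies between $3V(\Oh)$ and $V(\Oh)$. Hence
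\begin{equation}\label{eq:dual}
3L_{g^*}\subset\sigma^2D^{1/n}L_g^*\subset L_{g^*},\qquad\text{where }\sigma^2D^{1/n}\asymp1.
\end{equation}

\subsection{Lattices of rank one over $\mathcal O_k$}

For an idele $y$, let $r(y)$ be the number of $a\in k$ with $|a|_\nu\le|y_\nu|_\nu$ for all $\nu$. Thus $r(y)=1$ if $|y|<1$. Write $\mathbb E_s$ for the average over idele classes with $|y|=s\sqrt D$.

\begin{lemma}\label{lem:rankone}
For all $s>0$, we have $\mathbb E_s(r-1)\ll D^\epsilon s$ and $\mathbb E_s(r^2)\ll D^\epsilon(1+s)^2$.
\end{lemma}

\begin{proof}
Lattice duality gives $r(y)\asymp s\,r(y^\vee)$, where $y^\vee=\partial^{-1}y^{-1}$. So it suffices to prove the first bound for $s\le1$ and, by monotonicity, the second for $s=1$. Give $\Oh^\times$ volume one and use a fixed archimedean measure. By Brauer--Siegel, the idele classes of a given norm have volume $\gg D^{1/2-\epsilon}$. Unfolding the sum over $a\in k^\times$ gives
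\[
\mathbb E_s(r-1)\ll D^{-1/2+\epsilon}\sum_{\Nm\mathfrak a\le s\sqrt D}(\log D)^n\ll D^{2\epsilon}s.
\]
For the second bound it remains to estimate $\mathbb E_1\big((r(y)-1)(r(y^\vee)-1)\big)$. This counts pairs $a,a'\in k^\times$ whose product $b$ lies in the inverse different and has all archimedean absolute values at most $1$. There are $r(\partial^{-1})\asymp\sqrt D\,r(1)\ll\sqrt D$ possible $b$. For fixed $b$, unfolding the sum over $a$ leaves a sum over the divisors of the ideal $b\partial$, which has norm at most $D$. Each divisor contributes $O(D^{-1/2+\epsilon})$, so the divisor bound completes the proof.
\end{proof}

\subsection{The cusp}

Let $\theta_t^{\rm irr}$ and $\theta_t^{\rm deg}$ count, respectively, the irreducible vectors and the nonzero degenerate vectors among those counted by $\theta_t$.

\begin{lemma}\label{lem:cusp}
For every $k$ of degree $n$, every $t>0$ and every $0<h<1$:
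\begin{enumerate}
\item $\mu(Y\setminus Y_1)\ll D^{-1/2+\epsilon}$ and $\int_{Y_h\setminus Y_1}\theta_1\,d\mu\ll h^{-2}D^{-1/2+\epsilon}$;
\item $\int_{Y\setminus Y_1}\theta_t^{\rm irr}\,d\mu\ll(1+t)D^{-1/6+\epsilon}$;
\item $\int_{Y_1}\theta_1^{\rm deg}\,d\mu\ll D^{-1/2+\epsilon}$;
\item $\theta_1\ll D^2$ on $Y_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer $B$ of the point $e_1=(1:0)$ is the lower triangular subgroup. Write
\begin{equation}\label{eq:iwasawa}
g=\begin{pmatrix}1&0\\ x&1\end{pmatrix}\diag(t_1,t_2)\,\kappa
\end{equation}
with $\kappa$ in the maximal compact subgroup, so that $H_g(e_1)=|t_1|=|t_2|^{-1}$. For a function $\Psi\ge0$ on $B(k)\backslash G(\A)^1$, Siegel's formula in rank two reads
\begin{equation}\label{eq:unfold}
\int_Y\sum_{\gamma\in B(k)\backslash G(k)}\Psi(\gamma g)\,d\mu=\varrho\int_0^\infty\langle\Psi\rangle_H\,H\,dH,\qquad \varrho\asymp\frac{\Res_{s=1}\zeta_k(s)}{\sqrt D}\ll D^{-1/2+\epsilon}.
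\end{equation}
Here $\langle\cdot\rangle_H$ is the average over $x\in\A/k$, over $\kappa$, and over the idele classes with $|t_1|=|t_2|^{-1}=H$.

The torus acts on the four coefficients by $(y_0,y_1,y_2,y_3)=(t_1^2/t_2,\,t_1,\,t_2,\,t_2^2/t_1)$, and the unipotent factor acts triangularly. Counting $a,b,c,d$ in turn gives $\theta_t(g)\ll\prod_i r(z_ty_i)$, where $z_t$ is an archimedean scalar of norm $\asymp t^{1/4}\sqrt D$. The classes of $y_0$ and $y_1$ are independent and uniformly distributed, as are those of $y_2$ and $y_3$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:rankone},
\[
\langle\theta_t\rangle_H\ll D^\epsilon\prod_{i=0}^3(1+s_i),\qquad s_i=t^{1/4}H^{3-2i}.
\]
For $t=1$ and $H\le1$ this is $\ll D^\epsilon H^{-4}$, and (1) follows from \eqref{eq:unfold}.

For (2) we may take $t\ge1$ and $H\le1$. An irreducible form has $a\ne0$, which forces $s_0\gg D^{-1/2}$. If $s_0\ge1$, the product is $O(t)$. If $s_0<1$, then $H^2=s_0/s_1$ and $s_1\ge s_0^{1/3}$ give $H^2\prod(1+s_i)\ll t\,s_0^{-2/3}$. The integral over $H$ in \eqref{eq:unfold} is therefore $\ll tD^{1/3+\epsilon}$.

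A nonzero degenerate form has a unique multiple root, which is $k$-rational. If the root is $e_1$, then $f=(0,0,c,d)$, and the unipotent factor replaces $d$ by $d-cx$. For each $c\ne0$, the number of admissible $d$ has average $\asymp H^{-3}$ over $x\in\A/k$. By Lemma \ref{lem:rankone}, the average number of such forms in the unit ball is $\ll D^\epsilon(H^{-4}+H^{-3})$. Integrating over $H\ge1$ proves (3).

If $H\ge1$ and such a form gives a vector with $\|v\|^N\le t$, its first nonzero coefficient forces $t^{1/4}\sqrt D\gg1$. Together with \eqref{eq:disc}, this shows that $\lambda_1^N\gg D^{-2}$ on $Y_1$, which proves (4).
\end{proof}

\section{Equidistribution}\label{sec:equi}

In this section we show that the lattices $L_g$, and their congruence sublattices, equidistribute in $\mathcal X$. For $\Psi\in C_c^\infty(\mathcal X)$, let $\mathcal S(\Psi)$ be the supremum of $\lambda_1^{-A}|\mathcal D\Psi|$, where $\mathcal D$ runs over monomials of degree at most $A$ in a fixed basis of $\mathfrak{sl}_N(\R)$. Let $m\ge1$ be an integer and $U$ a group with $mV(\Oh)\subset U\subset V(\Oh)$. Let $L_{g,U}\in\mathcal X$ be the rescaling of $\{v\in L_g:v_\fin\in U\}$.

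\begin{proposition}\label{prop:equi}
There is $\delta_1=\delta_1(n)>0$ such that, for every primitive $k$,
\[
\int_Y\Psi(L_{g,U})\,d\mu=\int_{\mathcal X}\Psi+O\big(m^AD^{-\delta_1}\mathcal S(\Psi)\big).
\]
\end{proposition}

Let $\mathsf S$ be the image of $\SL_2(k_\infty)$ in $\SL_N(\R)$. By strong approximation, as $g$ varies in one fibre of $\det:Y\to\A^\times/k^\times$, the lattice $L_{g,U}$ is uniformly distributed on a single periodic $\mathsf S$-orbit. We use three facts about such an orbit $\mathsf SL$.

\begin{enumerate}
\item[(W)] Let $\minvol(L)$ be the least volume of a periodic orbit $ML$ with $\mathsf S\subset M\subsetneq\SL_N(\R)$, measured in a fixed invariant Riemannian metric. Then the averages of $\Psi$ over $\mathsf SL$ and over $\mathcal X$ differ by $O(\minvol(L)^{-1/A}\mathcal S(\Psi))$. This is \cite[Theorem 1.2]{W}.
\item[(V)] For a periodic orbit $M'L$ of a semisimple group without compact factors, the covolume of $\mathrm{Lie}(M')\cap\End(L)$ in $\mathrm{Lie}(M')$ is $O(\vol(M'L)^A)$. See \cite[Section 17]{EMV} and \cite[Appendix B]{EMMV}.
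\item[(ND)] There is a compact subset of $\mathcal X$, depending only on the signature of $k$, which contains at least $7/8$ of the measure of $\mathsf SL$. This is the non-divergence theorem of Dani and Margulis \cite{DM}. It applies because $\mathsf S$ preserves no nonzero proper $L$-rational subspace.
\end{enumerate}

The $\mathsf S$-invariant alternating forms are $\Tr(c[\cdot,\cdot])$ with $c\in k_\infty$. Let $\omega(L)$ be the least norm of a nonzero form of this kind that is integral on $L$.

\begin{lemma}\label{lem:minvol}
If $k$ is primitive and $L=L_{g,U}$, then $\min(D,\omega(L))\ll\minvol(L)^A$.
\end{lemma}

\begin{proof}
By (ND), we may move $L$ along its orbit into a fixed compact set. Let $ML$ be periodic, with $M$ connected and $\mathsf S\subset M\subsetneq\SL_N(\R)$. Let $\mathbf M$ be the identity component of the Zariski closure of the stabilizer of $L$ in $M$. This $\Q$-group contains $\Res_{k/\Q}\SL_2$, which acts irreducibly on $L\otimes\Q$ with commutant $k$. Hence $\mathbf M$ is reductive, and the commutant of its derived group is a subfield of $k$. Let $M'$ be the identity component of the real points of the derived group, with Lie algebra $\mathfrak m'$.

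The centralizer of $\mathsf S$ is abelian. So $M'$ has no compact factor, and no proper ideal of $\mathfrak m'$ contains $\mathrm{Lie}(\mathsf S)$. Since $\mathbf M$ normalizes $\mathrm{Lie}(M)$, we get $M'\subset M$. By the Borel density theorem, $M'$ contains every unipotent one-parameter subgroup of $M$, so $M'$ is normal in $M$.

Suppose that the commutant is $k$. Then $M\subset M'k_\infty^\times$. The kernel on $M$ of the determinant over $k_\infty$ contains $M'$ with bounded index. This determinant sends the stabilizer of $L$ into $\mathcal O_k^\times$, which is discrete in $k_\infty^\times$ uniformly in $k$. Thus $\vol(M'L)\ll\vol(ML)$. By (V), $\mathfrak m'$ has a basis in $\End(L)$ of size $O(\vol(ML)^A)$. Solving linear equations, we find that its commutant also has such a basis. As this commutant is $k$, we conclude that $D\ll\vol(ML)^A$.

Otherwise the commutant is $\Q$, and $\mathfrak m'_\C$ acts irreducibly on $L\otimes\C=V_1\oplus\dots\oplus V_n$. Here $V_i$ is the symmetric cube of the $i$-th factor of $\mathrm{Lie}(\mathsf S)_\C=\mathfrak{sl}_2^n$. The algebra $\mathfrak m'_\C$ is the sum of its block diagonal part and of submodules
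\[
\mathfrak m_{ij}\subset\Hom(V_i,V_j)\oplus\Hom(V_j,V_i),\qquad i<j.
\]
The two summands are isomorphic and irreducible, and the trace form is nondegenerate on $\mathfrak m_{ij}$. So $\mathfrak m_{ij}$ is zero, or the whole sum, or the graph of a nonzero multiple of the symplectic adjoint. By irreducibility, the pairs with $\mathfrak m_{ij}\neq0$ form a connected graph. Taking brackets shows that all $\mathfrak m_{ij}$ are nonzero, and that if one is the whole sum then all are. In the latter case $\mathfrak m'=\mathfrak{sl}_N$, which is excluded.

We can therefore rescale the forms on the $V_j$ so that every $\mathfrak m_{1j}$ preserves their sum. The $\mathfrak m_{1j}$ then generate $\mathfrak{sp}_N$, a maximal subalgebra of $\mathfrak{sl}_N$. Hence $M=M'$ is the symplectic group of an $\mathsf S$-invariant form. Applying (V) and solving linear equations for this form gives $\omega(L)\ll\vol(ML)^A$.
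\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equi}]
We may assume that $m\le D^{1/4N}$. Suppose that $\omega(L_g)\le D^{1/N}$. The corresponding form on $V(k)$ is $\Tr(c[\cdot,\cdot])$ for some $c\in k^\times$. It satisfies $c\,\partial\det g_\fin\in\Oh$, and $c\det g_\infty$ has size $O(\sigma^2D^{1/N})$. Thus $r(y/\det g)>1$ for a fixed idele $y$ of norm $\asymp D^{1/4}$. By Lemma \ref{lem:rankone}, the fibres of $\det$ on which this happens have total measure $O(D^{-1/4+\epsilon})$. On every other fibre, $\omega(L_{g,U})\ge m^{-2}\omega(L_g)\ge D^{1/2N}$. The proposition now follows from Lemma \ref{lem:minvol} and (W).
\end{proof}

For $0<\rho<1$, fix a smooth cutoff $\chi_\rho:\mathcal X\to[0,1]$ which equals $1$ where $\lambda_1\ge\rho$, vanishes where $\lambda_1\le\rho/2$, and satisfies $\mathcal S(\chi_\rho)\ll\rho^{-A}$. Recall that $\theta_1\ll\lambda_1^{1-N}$ on $\mathcal X$, and that $\{\lambda_1<\rho\}$ has Haar measure $O(\rho^N)$. Applying Proposition \ref{prop:equi} to $\chi_\rho$, we find $\delta_2=\delta_2(n)>0$ such that, for primitive $k$,
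\begin{equation}\label{eq:base}
\mu\{\theta_1\ge T\}\ll T^{-1-1/N}\qquad\text{for }1\le T\le D^{\delta_2}.
\end{equation}

\section{A Uniform Tail Estimate}\label{sec:tail}

This section contains the main step of the paper. Put
\[
E(T)=\{g\in Y_1:\theta_1(g)\ge T\},\qquad \mathcal M(T)=T\mu(E(T)).
\]

\begin{theorem}\label{thm:tail}
There is $\delta_3=\delta_3(n)>0$ with the following property. If $\eta$ is sufficiently small in terms of $n$, and $k$ is primitive and satisfies \eqref{eq:P}, then for all $T\ge1$,
\[
\int_{E(T)}\theta_1\,d\mu\ll T^{-1/N}+D^{-\delta_3}.
\]
\end{theorem}

Only $O(D^{\eta/2})$ of the primes in \eqref{eq:P} are ramified or have degree greater than one. A dyadic decomposition therefore gives a number $P$ and a set $\mathcal P$ of unramified primes of degree one, with norms in $(P/2,P]$, such that
\begin{equation}\label{eq:primes}
D^{\eta/2}\le P\le D^\eta,\qquad|\mathcal P|\ge P^{1-2\eta}.
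\end{equation}
By \eqref{eq:disc}, if $v\in L_g$ is nondegenerate and $\|v\|\le1$, then only $O(1)$ primes of $\mathcal P$ divide $\disc(v)$.

The theorem will follow by iterating the next lemma.

\begin{lemma}\label{lem:descent}
For $T\ge P^{4N+1}$,
\[
\mathcal M(T)\ll P^{3\eta}\Big(\sup_{TP^{-3}\le T'\le TP^{-1/4}}\mathcal M(T')+P^{4N}D^{-1/2+\epsilon}\Big).
\]
\end{lemma}

\subsection{Hecke neighbours}

Let $\fp\in\mathcal P$ have norm $q$ and uniformizer $\varpi$. Let $a_\fp\in G(\A)^1$ have component $\diag(\varpi^{-1},1)$ at $\fp$, the scalar $q^{-2/N}$ at infinity, and $1$ elsewhere. For $\kappa\in G(\mathcal O_\fp)$, we draw an \emph{edge} from $g$ to $g'=g\kappa a_\fp$. Modulo $G(\Oh)$, there are $q+1$ edges at $\fp$ leaving each point and $q+1$ arriving at it. Since $\mu$ is invariant, integrating a function of edges by starting point or by endpoint gives the same result.

Let $v\in L_g$, and write $\kappa^{-1}v_\fin=(a,b,c,d)$ at $\fp$. We say that the edge \emph{carries} $v$ if $\varpi\mid d$. The vectors carried by an edge form a sublattice of index $q$. For such a vector, $v'=q^{2/N}v$ lies in $L_{g'}$, and at $\fp$ we have
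\begin{equation}\label{eq:carry}
v'_\fin=(\varpi^2a,\ \varpi b,\ c,\ d/\varpi).
\end{equation}
We say that the edge carries $v$ \emph{regularly} if, in addition, $v$ is nondegenerate and $\fp^2\nmid v'_\fin$.

\begin{lemma}\label{lem:inject}
Let $g'\in Y$ and $v'\in L_{g'}$ with $\|v'\|\le1$. Then $v'$ is the image of a regularly carried vector for only $O(1)$ edges ending at $g'$, counted over all $\fp\in\mathcal P$.
\end{lemma}

\begin{proof}
We have $\disc(v')=\fp^2\disc(v)$, so there are $O(1)$ choices of $\fp$. The edges at $\fp$ ending at $g'$ correspond bijectively to $\mathbb P^1(\mathcal O_k/\fp)$: an edge corresponds to the point that is $(1:0)$ in the coordinates of \eqref{eq:carry}. Dividing $v'_\fin$ by $1$ or $\varpi$ gives a form that is nonzero modulo $\fp$. By \eqref{eq:carry}, this form vanishes at the point in question. So there are at most three edges for each $\fp$.
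\end{proof}

\begin{lemma}\label{lem:rich}
Suppose that $L_g$ contains a nondegenerate vector $v_1$ with $\|v_1\|\le P^{-4}$. Let $\mathcal B=\{v\in L_g:\|v\|^N\le P^{-2}\}$. Then all but $O(P)$ of the edges leaving $g$, over all $\fp\in\mathcal P$, carry $\gg|\mathcal B|/P$ vectors of $\mathcal B$ regularly.
\end{lemma}

\begin{proof}
Apply the pigeonhole principle in the ball of half the radius. By \eqref{eq:gon}, it shows that every edge carries $\gg|\mathcal B|/P$ vectors of $\mathcal B$. We discard the $O(P)$ edges at primes dividing $\disc(v_1)$, and bound the number of vectors carried irregularly by the others.

For $v\in\mathcal B$, consider the progression $v+jv_1$ with $0\le j<(P/2)^3$. It lies in the ball of twice the radius, which contains $O(|\mathcal B|)$ lattice points. Any such progression has at most four degenerate terms, because $\Delta(v+jv_1)$ is a polynomial of degree four in $j$. It has at most one term divisible by $\fp^3$, because $\fp$ is unramified of degree one and does not divide $v_1$. By double counting, only $O(|\mathcal B|/P^3)$ vectors of $\mathcal B$ are degenerate or divisible by a given $\fp^3$. These are negligible on each edge.

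Now let $v$ be nondegenerate and not divisible by $\fp^3$, and suppose that an edge at $\fp$ carries it irregularly. Then $\varpi^3\mid d$ and $\fp\mid\disc(v)$. The edges at $\fp$ leaving $g$ correspond to the points $(0:1)\kappa^{-1}$ of $\mathbb P^1(\mathcal O_k/\fp)$. Ours must correspond to a root of the form obtained from $v_\fin$ by dividing out the largest possible power of $\varpi$. So each $v$ occurs in this way on $O(1)$ edges, and there are $O(|\mathcal B|)$ such pairs in all. They can account for a fixed proportion of the carried vectors on only $O(P)$ edges.
\end{proof}

\subsection{The descent}

\begin{proof}[Proof of Lemma \ref{lem:descent}]
By \eqref{eq:gon} and \eqref{eq:dual}, there is a constant $c>0$ such that, for each $g\in E(T)$, one of $g$ and $g^*$ lies in
\[
S_0=\{g\in Y_1:\theta_{P^{-2}}(g)\ge cT/P\}.
\]
Thus $\mu(S_0)\ge\mu(E(T))/2$. Let $S\subset S_0$ be the subset on which the hypothesis of Lemma \ref{lem:rich} holds. For $g\in S_0$, the lattice $L_g$ has $\gg TP^{-4N}$ nonzero vectors of norm at most $P^{-4}$, by \eqref{eq:gon}. If $g\notin S$, they are all degenerate. Lemma \ref{lem:cusp}(3) then gives $T\mu(S_0\setminus S)\ll P^{4N}D^{-1/2+\epsilon}$. We may therefore assume that $\mu(S)\ge\mu(E(T))/4>0$.

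Let $\mathsf T_\fp$ be the operator that averages a function over the $q+1$ neighbours at $\fp$. On the orthogonal complement of the functions factoring through $\det$, its norm is at most $2q^{-1/4}$, by the bound of Gelbart and Jacquet \cite{GJ} towards the Ramanujan conjecture. Put $T_1=TP^{-1/4}$. By (ND), the set $E(T_1)$ has measure at most $1/8$ in every fibre of $\det$. Hence
\[
\int_S\mathsf T_\fp\mathbf 1_{E(T_1)}\,d\mu\le\tfrac18\mu(S)+2q^{-1/4}\sqrt{\mu(S)\mu(E(T_1))}.
\]
Suppose that the last term exceeds $\mu(S)/8$ for some $\fp\in\mathcal P$. Then $\mu(E(T_1))\gg P^{1/2}\mu(S)$, so $\mathcal M(T)\ll\mathcal M(T_1)$ and the lemma holds.

Otherwise, at most a quarter of the edges leaving $S$, by measure, end in $E(T_1)$. These edges have total measure $\asymp P|\mathcal P|\mu(S)$. By Lemma \ref{lem:rich}, at least half of them end outside $E(T_1)$ and carry $\gg T/P^2$ vectors regularly into the unit ball. An edge changes each height by a factor of at most $P^{1/2}$. So these edges end in
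\[
Z=\big(E(TP^{-3})\setminus E(T_1)\big)\cup\big(Y_{1/P}\setminus Y_1\big).
\]
We count the carried vectors at the endpoints, using Lemma \ref{lem:inject}. This gives
\[
P|\mathcal P|\mu(S)\cdot\frac T{P^2}\ll\int_Z\theta_1\,d\mu\ll(\log P)\sup_{TP^{-3}\le T'\le T_1}\mathcal M(T')+P^2D^{-1/2+\epsilon},
\]
where the second step uses a dyadic decomposition and Lemma \ref{lem:cusp}(1). The lemma follows from \eqref{eq:primes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Let $T_0=D^{\delta_2}$, and take $\eta$ small enough that $T_0\ge P^{4N+1}$. For $T\le T_0$, we have $\mathcal M(T)\ll T^{-1/N}$ by \eqref{eq:base}. For $T>T_0$, apply Lemma \ref{lem:descent} repeatedly until the parameter enters $[T_0P^{-3},T_0]$. By Lemma \ref{lem:cusp}(4) we may suppose that $T\ll D^2$, and each step divides the parameter by at least $D^{\eta/8}$. So there are at most $17/\eta$ steps, and together they lose a factor $O(P^{51})$. Hence
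\[
\mathcal M(T)\ll P^{51}\big((T_0P^{-3})^{-1/N}+P^{4N}D^{-1/3}\big)\ll D^{-2\delta_3}
\]
for a suitable $\delta_3(n)$ and all small $\eta$. Dyadic summation completes the proof.
\end{proof}

\section{A mean value formula}\label{sec:mean}

We now combine the last two sections. In this section and the next, $k$ is primitive and satisfies \eqref{eq:P} with $\eta$ sufficiently small.

\begin{theorem}\label{thm:mean}
There is $\beta\in(0,1/10)$, depending only on $n$, with the following property. Let $\Phi$ be smooth and supported in a fixed ball of $V(k_\infty)$. Let $\phi$ be a function on $V(\Oh)$ that is bounded by $1$, periodic modulo $m$, and invariant under $\widehat\Z^\times$, and let $\bar\phi$ be its mean. Then for all $t>0$,
\[
\int_{Y_1}\sum_{0\ne v\in L_g}\phi(v_\fin)\Phi(t^{-1/N}v)\,d\mu=t\bar\phi\int\Phi+O\big(m^A\|\Phi\|(1+t)D^{-\beta}\big).
\]
\end{theorem}

\begin{proof}
Normalize so that $\|\Phi\|=1$, and put $R=m^N(t+1/t)$. First let $\phi=\mathbf 1_U$, with $U$ as in Section \ref{sec:equi}. The sum is then $\Psi(L_{g,U})$, where $\Psi$ is the Siegel transform of a dilate of $\Phi$. By Siegel's formula, $\int_{\mathcal X}\Psi=t\bar\phi\int\Phi$.

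Split $\Psi$ as $\chi_\rho\Psi+(1-\chi_\rho)\Psi$. We have $\mathcal S(\chi_\rho\Psi)\ll(R/\rho)^A$ and $\int_{\mathcal X}(1-\chi_\rho)|\Psi|\ll R\rho$. If $\chi_\rho(L_{g,U})\neq1$, then $\lambda_1(L_g)<m\rho$, so $\theta_1(g)\ge1/(m\rho)$. Also $\Psi(L_{g,U})\ll R\,\theta_1(g)$. Proposition \ref{prop:equi}, Lemma \ref{lem:cusp}(1) and Theorem \ref{thm:tail} therefore bound the error by
\[
\ll(R/\rho)^A(D^{-\delta_1}+D^{-1/3})+R^A(\rho^{1/N}+D^{-\delta_3}).
\]
Taking $\rho$ to be a small power of $1/D$ makes this $O(R^AD^{-\delta_4})$, with $\delta_4=\delta_4(n)>0$.

A general $\phi$ is constant on the set of generators of each cyclic subgroup of $V(\Oh)/mV(\Oh)$. By M\"obius inversion, it is a combination of functions $\mathbf 1_U$ whose coefficients have total absolute value at most $m^A$. For small enough $\beta$, the theorem thus holds when $D^{-\beta}\le t\le D^\beta$.

Take $\phi=1$ and let $\Phi$ majorize the unit ball. Using monotonicity for small $t$ and \eqref{eq:gon} for large $t$, we obtain
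\begin{equation}\label{eq:all-t}
\int_{Y_1}(\theta_t-1)\,d\mu\ll t+D^{-\beta}\qquad\text{for all }t>0.
\end{equation}
This proves the theorem for $t<D^{-\beta}$. For $t>D^\beta$, Poisson summation shows that the sum over $v$ differs from $t\bar\phi\int\Phi$ by
\[
\ll1+t\sum_{j\ge0}4^{-j}\big(\theta_{2^jm^N/t}(L_g^*)-1\big).
\]
By \eqref{eq:dual} and \eqref{eq:all-t}, the integral of this over $Y_1$ is $O(m^N+tD^{-\beta})$, as required.
\end{proof}

\section{Cubic rings and the main theorems}\label{sec:count}

In this section we translate Theorem \ref{thm:mean} into counts of cubic rings over $\mathcal O_k$, and prove Theorems \ref{thm:main} and \ref{thm:sub}. All rings have nonzero discriminant and are taken up to isomorphism. A ring is \emph{reducible} if it is not a domain. Throughout, $w$ is smooth and supported in $[1/4,4]$.

\subsection{Quadratic resolvents}

\begin{lemma}\label{lem:quad}
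Let $S$ be a finite set of places containing those above $2$ and $\infty$, and let $Q$ be the product of the norms of its finite places. Let $\psi$ be a function of quadratic \'etale algebras $F/k$, bounded by $1$ and depending only on the completions at $S$. Then
\[
\sum_F\psi(F)\,w\Big(\frac{\Disc(F/k)}X\Big)=c(\psi)\widetilde w(1)X+O\big(Q^A\|w\|D^{3/4+\epsilon}X^{1/2+\epsilon}\big),\qquad c(\psi)\ll Q^AD^\epsilon.
\]
\end{lemma}

\begin{proof}
Apply Poisson summation for idele class characters, as in \cite[Section 3]{FLN}. It expresses $\sum\psi(F)\Disc(F/k)^{-s}$ as a sum of Euler products over $a\in k^\times/k^{\times2}$, divided by $|\mathcal O_k^\times/\mathcal O_k^{\times2}|$. The factors at $S$ are entire, and are $O(1)$ for $\Re s\ge0$. The factor at $\fp\notin S$ vanishes if $a$ has odd valuation, and is otherwise $1+\chi_a(\fp)\Nm\fp^{-s}$.

There are thus $O(2^{|S|}h_2(k))\ll Q^AD^{1/2+\epsilon}$ nonzero terms. Away from $S$, each equals $L(s,\chi_a)/\zeta_k(2s)$, and only $a=1$ gives a pole at $s=1$. Shift the Mellin integral to $\Re s=1/2+\epsilon$, and apply the convexity bound to $L(s,\chi_a)$.
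\end{proof}

A cubic ring $R$ has a quadratic resolvent algebra $F$, and $\disc(R)=\ff^2\disc(F/k)$ for an integral ideal $\ff=\ff(R)$. A prime $\fp$ divides $\ff$ exactly when $R$ is non-maximal or totally ramified at $\fp$. Both this condition and non-maximality alone are determined by the associated form modulo $\fp^2$. Put $h(F)=h_3(F/k)$ if $F$ is a field, and $h(k\times k)=h_3(k)$.

By class field theory, there are $O(h(F)\Nm\ff^\epsilon)$ cubic fields with given $F$ and $\ff$ \cite[Section 6]{DW88}. The formula of \cite[Theorem 6.1]{DW86} shows that a cubic \'etale algebra has $O(Z^{1+\epsilon})$ orders of index at most $Z$, uniformly in the algebra. So for each $F$ there are $O(h(F)Z^{1+\epsilon})$ rings with $\Nm\ff\le Z$, and $O(Z^{1+\epsilon})$ of them are reducible. With Lemma \ref{lem:quad} and dyadic summation, this gives
\begin{equation}\label{eq:red}
\#\{R\text{ reducible}:\Disc R\le X,\ \Nm\ff\ge Z\}\ll D^\epsilon XZ^{-1+\epsilon}+D^{3/4+\epsilon}X^{1/2+\epsilon}\qquad(Z\ge1).
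\end{equation}

\subsection{Cubic domains}

Cubic rings correspond to $G(k)$-orbits of pairs $(g_\fin G(\Oh),f)$ with $f\in V(k)\cap g_\fin V(\Oh)$. Automorphism groups correspond to stabilizers, and domains to irreducible forms \cite{DW86,Ta}. A $G(\Oh)$-invariant function on $V(\Oh)$ is thus a function of cubic rings.

\begin{proposition}\label{prop:domains}
Let $\phi$ be $G(\Oh)$-invariant, bounded by $1$, and periodic modulo $m$. For each signature $\alpha$ there is a constant $c_\alpha(\phi)\ll D^\epsilon$ such that, for all $X\ge1$ and all $w$,
\[
\sum_{\substack{R\text{ a domain}\\ \text{of signature }\alpha}}\frac{\phi(R)}{|\Aut R|}\,w\Big(\frac{\Disc R}X\Big)=c_\alpha(\phi)\widetilde w(1)X+O\big(m^A\|w\|(X+D^2)D^{-\beta/2}\big).
\]
\end{proposition}

\begin{proof}
The group $G(k_\infty)^1$ acts transitively, with finite stabilizers, on the forms of signature $\alpha$ with $|\Delta|_\infty=1$. Fix a smooth compactly supported function $\Phi_0\ge0$ on this orbit whose integral over the group is $1$. Put $\Phi(f)=w(|\Delta(f)|_\infty)\,\Phi_0(|\Delta(f)|_\infty^{-1/N}f)$. Then $\int\Phi$ is a fixed multiple of $\widetilde w(1)$. With $t=\sigma^NX\asymp X/D^2$, unfolding shows that our sum equals
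\[
\mathcal V\int_Y\sum_{v\in L_g\text{ irreducible}}\phi(v_\fin)\Phi(t^{-1/N}v)\,d\mu.
\]
Here $\mathcal V\asymp D^2\Res_{s=1}\zeta_k(s)\ll D^{2+\epsilon}$ is the volume of $Y$ when $G(\Oh)$ has volume one. Lemma \ref{lem:cusp}(2) lets us replace $Y$ by $Y_1$. By Theorem \ref{thm:mean}, it remains only to show that reducible vectors make a negligible contribution on $Y_1$.

Let $v$ be such a vector with $\Phi(t^{-1/N}v)\ne0$. Move a rational root of $v$ to $e_1$, and write $g$ as in \eqref{eq:iwasawa}. Then $\kappa g^{-1}f=(0,b,c,d)$, where $b$ is an idele of norm $1/H_g(e_1)\le1$. The support of $\Phi$ is a compact set of nondegenerate forms, so $|b|_\infty\gg X^{1/4}$. The integral ideal $\mathfrak b$ generated by $b_\fin$ therefore has norm $\gg X^{1/4}$.

At the finite places, $(0,b,c,d)$ is $G$-equivalent to the integral form $(0,1,c,bd)$, whose discriminant is smaller by the factor $b^2$. Hence $\mathfrak b\mid\ff$. By \eqref{eq:red}, the reducible vectors contribute $\ll(DX)^\epsilon(X^{3/4}+D^{3/4}X^{1/2})\ll(X+D^2)D^{-1/5}$, times $\|w\|$.
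\end{proof}

\begin{proposition}\label{prop:upper}
For all $X,Z\ge1$, with $d(\ff)$ denoting the number of divisors of $\ff$,
\[
\sum_{\substack{\Disc R\le X\\ \Nm\ff(R)\ge Z}}d(\ff(R))\ll D^\epsilon XZ^{-1/2}+D^{1-\beta/5}X^{1/2+\epsilon}.
\]
\end{proposition}

\begin{proof}
By the count of rings with given resolvent, it suffices to show that
\begin{equation}\label{eq:hsum}
\sum_{\Disc(F/k)\le X}h(F)\ll D^\epsilon X+D^{1-\beta/5}X^{1/2}.
\end{equation}
The split algebra contributes $O(D^{1/2+\epsilon})$. Put $X_0=D^{2-\beta/2}$. By Proposition \ref{prop:domains} and \eqref{eq:red}, there are $O(D^\epsilon X)$ cubic rings of discriminant at most $X$ whenever $X\ge X_0$. For a field $F$, there are $(h(F)+1)/2$ rings with resolvent $F$ and $\ff=1$ \cite[Section 5]{DW88}. This proves \eqref{eq:hsum} for $X\ge X_0$.

For $X<X_0$ we use propagation of orders. Let $I(x)$ be the number of ideals of $\mathcal O_k$ of norm at most $x$. It is shown in \cite[Section 3.3]{LWW} that a quadratic field extension $F/k$ is the resolvent of $\gg h(F)\,I(\sqrt{X_0/\Disc(F/k)})$ rings of discriminant at most $X_0$. Taking products of $\lfloor\log x/\log P\rfloor$ primes of $\mathcal P$ shows that $I(x)\gg xD^{-3\eta}$ for $1\le x\le D$. The sum over fields in \eqref{eq:hsum} is therefore $\ll D^{3\eta+\epsilon}(X_0X)^{1/2}$. Since $\beta$ does not depend on $\eta$, we may now fix $\eta<\beta/100$, and \eqref{eq:hsum} follows.
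\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $\alpha$ be the signature of $k\times F$ for $F$ of signature $\Sigma$. For such an $F$, there are $(h_3(F/k)-1)/2$ cubic domains with resolvent $F$ and $\ff=1$. They all have signature $\alpha$ and trivial automorphism group. Domains with split resolvent and discriminant at most $X$ number $O(D^{1/2+\epsilon}X^{1/2+\epsilon})$, and may be ignored.

We detect the condition $\ff=1$ by M\"obius inversion over ideals $\mathfrak q\mid\ff$. For $\Nm\mathfrak q\le Z$, apply Proposition \ref{prop:domains} with $m=\Nm\mathfrak q^2$. For the remaining $\mathfrak q$, apply Proposition \ref{prop:upper}. Let $w$ approximate the indicator function of $(1/2,1]$ from above and from below, at scale $1/Z$. The number of domains of signature $\alpha$ with $\ff=1$ and discriminant in $(X/2,X]$ is then
\[
\tfrac12c'X+O\big(Z^A(X+D^2)D^{-\beta/2}+D^\epsilon XZ^{-1/2}+D^{1-\beta/5}X^{1/2+\epsilon}\big),
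\]
where $c'$ is independent of $X$. We take $Z$ to be a small power of $D$; Proposition \ref{prop:upper} then shows that $c'\ll D^\epsilon$. For small $\delta$, the error is $O(XD^{-\delta})$ whenever $X\ge D^{2-3\delta}$.

Sum this dyadically, and use \eqref{eq:hsum} below $D^{2-3\delta}$. For every $X\ge1$, the number of these domains up to $X$ is $c'X+O(D^{-\delta}X+D^{1-\delta}X^{1/2})$. Letting $X\to\infty$ and comparing with \eqref{eq:DW} gives $c'=3^{-u}c_k/2+O(D^{-\delta})$.

The same unsmoothing, applied to Lemma \ref{lem:quad}, gives the formula for $|\mathcal Q_k^\Sigma(X)|$. Combining the two counts gives the formula for $3$-torsion. To count all cubic extensions, we sieve only for maximality. The same estimates apply, since a prime at which $R$ is non-maximal divides $\ff$. The last assertion follows from $c_k\gg D^{-\epsilon}$. \qed

\subsection{Proof of Theorem \ref{thm:sub}}

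Recall that $\xi_{k,\alpha}(s)=\sum_R|\Aut R|^{-1}\Disc(R)^{-s}$, summed over rings of signature $\alpha$. We use the following facts from \cite{DW86}, which are collected in \cite[Section 3.2]{LWW}. The function $\xi_{k,\alpha}$ has polynomial growth in vertical strips. Its only poles are simple ones at $1$ and $5/6$, with residues $\rho_1\ll D^\epsilon$ and $\rho_{5/6}\ll D^{-1/2+\epsilon}|\zeta_k(1/3)|\ll D^{-1/6+2\epsilon}$. It satisfies
\[
\xi_{k,\alpha}(1-s)=D^{4s-2}\sum_{\alpha'}\gamma_{\alpha\alpha'}(s)\,\widehat\xi_{k,\alpha'}(s).
\]
Here $\widehat\xi_{k,\alpha'}$ is a subseries of $\xi_{k,\alpha'}$. The factors $\gamma_{\alpha\alpha'}$ depend only on the signatures, and are holomorphic with polynomial growth in vertical strips for $\Re s>1/6$. Put
\[
\mathcal E(X)=\sum_{R\text{ of signature }\alpha}\frac{w(\Disc R/X)}{|\Aut R|}-\rho_1\widetilde w(1)X-\rho_{5/6}\widetilde w(5/6)X^{5/6}=\frac1{2\pi i}\int_{(1/2)}\xi_{k,\alpha}(s)\widetilde w(s)X^s\,ds.
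\]
Choose $w(x)=w_0(x)x^{-i\tau}$, with $w_0\ge0$ fixed and nonzero. By Mellin inversion, it suffices to prove
\begin{equation}\label{eq:goal}
\int_0^\infty|\mathcal E(X)|\,X^{-3/2}\,dX\ll\|w\|D^{1-\delta}.
\end{equation}
We omit the factor $\|w\|$ below, and let $\delta'>0$ be small.

\emph{Small range: $X\le D^{2-\delta'}$.} Proposition \ref{prop:upper} with $Z=1$, together with the bounds for the residues, shows that this range contributes $O(D^{1-\delta'/2+\epsilon}+D^{1-\beta/5+\epsilon})$.

\emph{Large range: $X\ge D^{2+\delta'}$.} Put $X'=D^4/X$. Shifting the contour to $\Re s=-1$ and applying the functional equation expresses $\mathcal E(X)$ as a sum over rings. In each term we may then move the contour, in the reflected variable, to real part $1/4$ or $2$. This gives
\[
\mathcal E(X)\ll\frac X{D^2}\sum_R\min\big\{(X'/\Disc R)^{1/4},\ (X'/\Disc R)^2\big\}.
\]
By Proposition \ref{prop:upper}, the sum is $\ll D^\epsilon X'+D^{1-\beta/5}X'^{1/2+\epsilon}$ if $X'\ge1$, and $\ll D^{1-\beta/5}X'^2$ if $X'<1$. Since $X^{1/2}/D^2=X'^{-1/2}$, this range satisfies the same bound as the small range.

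\emph{Critical range: $D^{2-\delta'}\le X\le D^{2+\delta'}$.} Proposition \ref{prop:domains} counts the domains. For the reducible rings, the number of orders in $k\times F$ with a given $\ff$ depends only on the completions of $F$ at primes dividing $\ff$. The orders in $k^3$ contribute $O(X^{1/2+\epsilon})$. So Lemma \ref{lem:quad} counts the reducible rings with $\Nm\ff\le Z$, and \eqref{eq:red} bounds the rest.

Take $Z$ to be a small power of $D$. The sum over all rings is then $c''\widetilde w(1)X+O((X+D^2)D^{-\delta_5})$ for every $X\ge1$, where $\delta_5=\delta_5(n)\in(0,1/10)$. Letting $X\to\infty$ shows that $c''=\rho_1+O(D^{-\delta_5})$. Thus $\mathcal E(X)\ll D^{2+\delta'-\delta_5}$ in the critical range, which therefore contributes $O(D^{1+3\delta'/2-\delta_5})$.

Taking $\delta'=\delta_5/2$ proves \eqref{eq:goal}. \qed

\section{Quartic $D_4$-fields ordered by conductor}

In this section we prove Corollary \ref{cor:D4}. We use a standard consequence of the zero density theorem for Dirichlet $L$-functions \cite[Chapters 10 and 18]{IK}. For fixed $\kappa,\epsilon>0$, all but $O_{\kappa,\epsilon}(Z^\epsilon)$ primitive characters $\chi$ of conductor $f\le Z$ satisfy $|\sum_{p\le x}\chi(p)|\le\pi(x)/10$ at $x=f^\kappa$. In particular, only $O(Z^\epsilon)$ quadratic fields of discriminant at most $Z$ fail \eqref{eq:P}.

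\begin{proof}[Proof of Corollary \ref{cor:D4}]
Take $\delta<1/10$ from Theorem \ref{thm:main} with $n=2$, and put $\vartheta=1/(3-2\delta)$. We first sum over all towers $K/F/\Q$ of quadratic extensions of relative unit rank $u$, with $d=\Disc(F)\le X^\vartheta$ and $\Disc(K/F)\le X/d$.

For the fields $F$ satisfying \eqref{eq:P}, the errors in Theorem \ref{thm:main} total
\[
\ll\sum_{d\le X^\vartheta}\big(Xd^{-1-\delta}+X^{1/2}d^{1/2-\delta}\big)\ll X.
\]
The two main terms are in the ratio $1+3^{-u}$. They have order $X\log X$, because $L(1,\chi_F)$ has a positive mean over the quadratic fields of each signature. Each remaining $F$ contributes $O(Xd^{-1/2+\epsilon}+X^{1/2}d^{1+\epsilon})$, by \cite[Section 3.3]{LWW}. As these fields are sparse, their total is $O(X)$.

It remains to remove the $K$ that are Galois over $\Q$. Suppose that $K$ is biquadratic, with other quadratic subfields $F_1$ and $F_2$. Then $h_3(K/F)=h_3(F_1)h_3(F_2)$. Up to bounded powers of $2$, the discriminants of $F,F_1,F_2$ are $ab$, $bc$ and $ac$, with $abc^2\ll X$. We may take $a\le b$, so that $h_3(F_2)\ll X^{1/4+\epsilon}$. Summing $h_3(F_1)$ over $b$ and $c$ in dyadic ranges by \cite{DH}, and using $abc\ll X^{(1+\vartheta)/2}$, gives a total of $O(X^{3/4+\vartheta/2+\epsilon})=o(X)$.

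Suppose that $K$ is cyclic and is cut out by a character of conductor $f$. Then $f\le X^{1/2}$ and $\Disc(K/F)\ge f$, and there are $O(f^\epsilon)$ such fields for each $f$. The trivial relative bound of \cite[Section 2]{LWW} is $h_3(K/F)\ll f^{1+\epsilon}$. With $O(X^\epsilon)$ exceptions, a positive proportion of the primes up to $f^{1/13}$ split completely in $K$. For these fields the relative Ellenberg--Venkatesh lemma \cite[Lemma 2.1]{LWW} gives $h_3(K/F)\ll f^{12/13+\epsilon}$. The cyclic fields therefore also contribute $o(X)$.
\end{proof}

\begin{thebibliography}{EMMV20}

\bibitem[ASVW21]{ASVW} S.~A. Altu\u{g}, A.~Shankar, I.~Varma, and K.~H. Wilson. The number of $D_4$-fields ordered by conductor. \emph{J. Eur. Math. Soc.} 23 (2021), 2733--2785.

\bibitem[CK25]{CK} S.~Chan and P.~Koymans. A new pointwise bound for $3$-torsion of class groups. Preprint, 2025.

\bibitem[CM90]{CM} H.~Cohen and J.~Martinet. \'Etude heuristique des groupes de classes des corps de nombres. \emph{J. Reine Angew. Math.} 404 (1990), 39--76.

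\bibitem[DH71]{DH} H.~Davenport and H.~Heilbronn. On the density of discriminants of cubic fields. II. \emph{Proc. Roy. Soc. London Ser. A} 322 (1971), 405--420.

\bibitem[DM91]{DM} S.~G. Dani and G.~A. Margulis. Asymptotic behaviour of trajectories of unipotent flows on homogeneous spaces. \emph{Proc. Indian Acad. Sci. Math. Sci.} 101 (1991), 1--17.

\bibitem[DW86]{DW86} B.~Datskovsky and D.~J. Wright. The adelic zeta function associated to the space of binary cubic forms. II. Local theory. \emph{J. Reine Angew. Math.} 367 (1986), 27--75.

\bibitem[DW88]{DW88} B.~Datskovsky and D.~J. Wright. Density of discriminants of cubic extensions. \emph{J. Reine Angew. Math.} 386 (1988), 116--138.

\bibitem[EMM98]{EMM} A.~Eskin, G.~Margulis, and S.~Mozes. Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture. \emph{Ann. of Math.} 147 (1998), 93--141.

\bibitem[EMMV20]{EMMV} M.~Einsiedler, G.~Margulis, A.~Mohammadi, and A.~Venkatesh. Effective equidistribution and property $(\tau)$. \emph{J. Amer. Math. Soc.} 33 (2020), 223--289.

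\bibitem[EMV09]{EMV} M.~Einsiedler, G.~Margulis, and A.~Venkatesh. Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces. \emph{Invent. Math.} 177 (2009), 137--212.

\bibitem[EV07]{EV} J.~S. Ellenberg and A.~Venkatesh. Reflection principles and bounds for class group torsion. \emph{Int. Math. Res. Not.} (2007), Art. ID rnm002.

\bibitem[FLN18]{FLN} C.~Frei, D.~Loughran, and R.~Newton. The Hasse norm principle for abelian extensions. \emph{Amer. J. Math.} 140 (2018), 1639--1685.

\bibitem[GJ78]{GJ} S.~Gelbart and H.~Jacquet. A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$. \emph{Ann. Sci. \'Ecole Norm. Sup.} 11 (1978), 471--542.

\bibitem[HL22]{HL} R.~Hough and E.~H. Lee. Subconvexity of Shintani's zeta function. \emph{Trans. Amer. Math. Soc.} 375 (2022).

\bibitem[IK04]{IK} H.~Iwaniec and E.~Kowalski. \emph{Analytic Number Theory}. Amer. Math. Soc., 2004.

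\bibitem[LTZ24]{LTZ} R.~J. Lemke Oliver, J.~Thorner, and A.~Zaman. An approximate form of Artin's holomorphy conjecture and non-vanishing of $L$-functions. \emph{Invent. Math.} 235 (2024).

\bibitem[LWW21]{LWW} R.~J. Lemke Oliver, J.~Wang, and M.~M. Wood. The average size of $3$-torsion in class groups of $2$-extensions. arXiv preprint, October 2021.

\bibitem[Ope26]{QRH} OpenAI. The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$. Preprint, github.com/openai/math, 2026.

\bibitem[Shi72]{Sh} T.~Shintani. On Dirichlet series whose coefficients are class numbers of integral binary cubic forms. \emph{J. Math. Soc. Japan} 24 (1972), 132--188.

\bibitem[Tan06]{Ta} T.~Taniguchi. Distributions of discriminants of cubic algebras. arXiv:math/0606109.

\bibitem[TK26]{TK} Real quadratic fields whose tame kernel has order divisible by a given prime. arXiv:2612.43747.

\bibitem[Wie24]{W} A.~Wieser. Effective equidistribution of orbits under semisimple groups on congruence quotients. arXiv:2407.12760.

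\end{thebibliography}
\end{document}
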